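\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\ie{\begin{equation}\begin{aligned}}
\def\fe{\end{aligned}\end{equation}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{The Exact K\"ahler Class of Conformal Manifolds of\\ ${\cal N}=2$ Chern-Simons-Matter Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the K\"ahler class of the Zamolodchikov metric on the family of fixed points of ${\cal N}=2$ Chern-Simons-matter theories with quartic superpotentials. It is the gradient of the $S^3$ free energy along the flavor symmetries broken by the superpotential. To all orders in perturbation theory the metric is a K\"ahler quotient metric, and in suitable coordinates its K\"ahler form is that of a flat symplectic quotient whose level is computed by localization. This gives the volume of the family to all orders, and corrects an earlier 4-loop result. The formula for the K\"ahler class also holds at finite coupling, and in other three-dimensional ${\cal N}=2$ theories, provided the R-symmetry does not mix with accidental symmetries. The class is not quantized in units of $C_T$.
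\end{abstract}

\section{Introduction}

The ${\cal N}=2$ Chern-Simons-matter (CSM) theories with quartic superpotentials \cite{GY} have continuous families $\cM$ of conformal fixed points, as shown by Chang and Yin \cite{CY}. As a complex space, $\cM$ is now understood as a quotient of the space of couplings by the complexified flavor group \cite{Kol,GKSTW,BP}. Much less is known about its Zamolodchikov metric. The metric is K\"ahler \cite{CY,NP}. It was computed to next-to-leading order in \cite{CY}, with the conclusion that it differs from the quotient metric. For the cubic Wess-Zumino model it was computed to two loops in $4-\epsilon$ dimensions \cite{Baggio}. In two and four dimensions, with enough supersymmetry, the sphere partition function gives the exact K\"ahler potential, but in three dimensions it is constant on $\cM$ \cite{GGK}. The closest exact statement we know is due to Niarchos and Papadodimas \cite{NP}, who argued that the periods of the K\"ahler form are quantized in units of the stress tensor coefficient $C_T$.

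In this paper we compute these periods. Let $F=-\log|Z_{S^3}|$ be the free energy of the theory \emph{without} superpotential, as a function of the trial R-charges. Suppose a two-dimensional linear space of superpotentials flows to a $\mathbb{CP}^1$ of fixed points. We find that the Zamolodchikov area of this $\mathbb{CP}^1$ is
\ie\label{main}
A=-\frac{1}{4\pi^3}\,\frac{\partial F}{\partial R_W}\bigg|_{R_W=2},
\fe
where $R_W$ is the trial R-charge of the superpotential. For $SU(N)$ at level $k$ with $M$ adjoint chiral fields, the model studied in the planar limit in \cite{CY}, this becomes
\ie\label{mainadj}
A=\frac{M}{8\pi^2}\,{\rm Re}\,\Big\langle \sum_{i<j}x_{ij}\tanh \pi x_{ij}\Big\rangle ,\qquad x_{ij}=x_i-x_j .
\fe
The average is taken over $\sum_i x_i=0$ with the weight
\ie\label{weight}
e^{i\pi k\sum_i x_i^2}\prod_{i<j}\frac{\sinh^2\pi x_{ij}}{\cosh^M\pi x_{ij}} .
\fe

In perturbation theory we obtain more. To all orders in $1/k$, the Zamolodchikov metric \emph{is} a K\"ahler quotient metric, and $A$ determines $\cM$ as a symplectic space, including its volume. The mismatch found in \cite{CY} comes from a missing factor of 2 in a 4-loop anomalous dimension. At finite coupling we derive (\ref{main}) assuming that the flows reach fixed points with the expected R-symmetry, as one does in $F$-maximization.

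The method is to construct a K\"ahler form and a moment map on the whole space of couplings from correlators on $S^3$. At the origin the moment map is computed by localization, and on its zero set the K\"ahler form is the Zamolodchikov form. We rely on the treatment of couplings as superfields in \cite{CY,GKSTW}, which was applied to the K\"ahler property in \cite{Asnin}, and on the analysis of contact terms in \cite{CDFKS}. The idea that the gradient of a trial function along a broken symmetry measures the strength of the coupling goes back to Kutasov \cite{Kutasov}; see \cite{AS} for three dimensions. The symplectic geometry is standard \cite{DH,GS}.

Section 2 contains the general argument, based on Ward identities derived in Appendix A. In section 3 we test it at four loops, with details in Appendix B, and in a strongly coupled model with many flavors. Section 4 evaluates areas and volumes, using the matrix model computations of Appendix C, and compares them with \cite{NP}. Section 5 discusses what remains open.

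\section{A non-renormalization theorem for the K\"ahler form}

Our basic example is the $SU(N)_k$ theory with $M$ adjoint chiral fields and
\ie\label{W}
W=\frac14\,\alpha_{ijkl}\,\Tr(\Phi_i\Phi_j\Phi_k\Phi_l).
\fe
We keep $N$ finite and write $\lambda=N/k$. More generally, let $V$ be a linear space of superpotentials $W_\alpha=\alpha^I\cO_I$, all of charge 2 under an R-symmetry $R_0$. Let $G$ be a compact connected flavor group of the $W=0$ theory that preserves $V$. In the example $G=U(M)$ and $R_0(\Phi_i)=\frac12$. The Hermitian generators $T_a$ of $G$ act on the couplings through matrices $t_a$, defined by $(T_a\Phi)\cdot\partial W_\alpha/\partial\Phi=W_{t_a\alpha}$. We denote by $\partial_aF$ the derivative of $F$ along $R_0+s^aT_a$ at $s=0$.

We normalize $W$ so that, for canonical fields with propagator $1/(4\pi|x|)$, the potential is $|\partial W|^2$. At a fixed point, exactly marginal deformations $\delta W=\cO_c\equiv c^I\cO_I$ are chiral primaries of dimension 2. The Zamolodchikov metric $g$ is defined by
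\ie
\langle \cO_c(x)\overline\cO_{c'}(0)\rangle=\frac{g(c,\bar c')}{|x|^4}.
\fe
Its K\"ahler form $\omega$ is normalized so that the metric $|dz|^2$ corresponds to $\frac i2dz\wedge d\bar z$.

For every $\alpha\in V$, conformal or not, we can use $R_0$ to place the theory supersymmetrically on a round $S^3$ of radius $r$ \cite{Jafferis,HHL}. We promote $\alpha^I$ to background chiral superfields and couple $G$ to a background vector multiplet. As usual, we take the regularization to preserve supersymmetry and background gauge invariance. Let $J_a=\bar\phi T_a\phi$ be the bottom component of the flavor current multiplet, which is in general not conserved. Define
\ie\label{jK}
j_a(\alpha,\bar\alpha)=\langle J_a\rangle,\qquad K_{I\bar J}(\alpha,\bar\alpha)=\int_{S^3}d^3x\,\langle\cO_I(x)\overline\cO_{\bar J}(0)\rangle .
\fe
Both are understood as derivatives of the renormalized generating functional, so contact terms are included. Appendix A shows that
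\ie\label{ward}
&\partial_LK_{I\bar J}=\partial_IK_{L\bar J},&\qquad&\partial_{\bar L}K_{I\bar J}=\partial_{\bar J}K_{I\bar L},\\
&\partial_Ij_a=-K_{I\bar J}\,\overline{(t_a\alpha)^J},&&\partial_{\bar J}j_a=-K_{I\bar J}\,(t_a\alpha)^I,
\fe
and that $4\pi^2r\,{\rm Re}\,j_a(0)=\partial_aF$.

In a parity violating theory $j_a$ need not be real, nor $K$ Hermitian. But the pair $(j^*,K^\dagger)$ also obeys (\ref{ward}), so we may define
\ie
h=-\frac{r}{2\pi^2}(K+K^\dagger),\qquad \Omega=\frac i2h_{I\bar J}\,d\alpha^I\wedge d\bar\alpha^{\bar J},\qquad \mu_a=\frac{r}{\pi^2}\,{\rm Re}\,j_a .
\fe
Let $v_a$ be the vector field generating $\alpha\to e^{i\varphi t_a}\alpha$. The identities become
\ie\label{equiv}
d\Omega=0,\qquad d\mu_a=-2\iota_{v_a}\Omega,\qquad \mu_a(0)=\frac{\partial_aF}{4\pi^4}.
\fe
Thus $\Omega$ is a closed invariant $(1,1)$-form on $V$, and $\mu$ is an equivariant moment map for it whose additive constant is known exactly.

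Next we evaluate $\mu$ and $h$ at a fixed point whose superconformal R-symmetry is $R_0$. At separated points the sphere correlators are then conformal images of the flat ones. One-point functions of operators other than the identity vanish. For chiral primaries of dimension 2, the integral in (\ref{jK}), with a ball of radius $\delta$ removed, is
\ie\label{sphereint}
g(c,\bar c')\int_{\delta/r}^{\pi}\frac{4\pi r^3\sin^2\vartheta\,d\vartheta}{\big(2r\sin\frac\vartheta2\big)^4}=g(c,\bar c')\left[\frac{4\pi}{\delta}-\frac{\pi^2}{r}+O(\delta)\right].
\fe

The remaining contributions to $j_a$ and $K$ are local in the background fields. Both quantities have dimension one, so the local terms have the form $b_0+b_1H$. Here $b_0$ is a mass independent of $r$, and $H$ is the auxiliary scalar of the background supergravity multiplet. The curvature has dimension two and cannot appear. By unitarity $b_1$ is real in $j_a$ and Hermitian in $K$. On the supersymmetric sphere, however, $H=-i/r$ is imaginary \cite{CDFKS}. The $b_1$ terms therefore drop out of $\mu$ and $h$. Up to the terms linear in $r$ that come from $b_0$, we conclude that
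\ie\label{fixed}
\mu_a=0,\qquad h(c,\bar c')=g(c,\bar c')\quad\text{for chiral primaries }\cO_c,\ \cO_{c'} .
\fe
Note that $\mu_a$ vanishes for the broken generators as well as the unbroken ones.

Let us first apply this in perturbation theory. Take a CSM theory with quartic $W$ and $R_0=\frac12$. Let $G$ be its full group of flavor rotations, or the subgroup commuting with a finite symmetry that we impose on $V$. The anomalous dimension matrix $\gamma$ then lies in the Lie algebra of $G$, and the family of \cite{CY} is $\cM=\{\gamma=0\}/G$. We call a point regular if its stabilizer in $G$ is finite. We use a mass independent scheme at the scale $1/r$, so that $b_0=0$, and count $\alpha$ as order $1/k$. All quantities are power series in $1/k$ whose coefficients are polynomials in $k\alpha$ and $k\bar\alpha$.

By (\ref{sphereint}), the leading term of $h$ is the constant positive metric $h^{(0)}$ given by free Wick contractions. So $h$ is a K\"ahler metric. The two-loop anomalous dimension \cite{GY,CY} (see also Appendix B) can be written as
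\ie\label{twoloop}
\Tr(T_a\gamma)=8\pi^2\,h^{(0)}(t_a\alpha,\bar\alpha)+\Tr(T_a\gamma)\big|_{\alpha=0}+\cdots,
\fe
where the trace runs over all chiral fields. By (\ref{equiv}), $8\pi^2\mu_a$ has the same leading dependence on $\alpha$. At a regular point, the differentials of both $\gamma$ and $\mu$ therefore have rank $\dim G$. Each of the equations $\gamma=0$ and $\mu=0$ then defines, order by order, a submanifold of codimension $\dim G$. By (\ref{fixed}) the first is contained in the second, so they coincide.

Let $E_\alpha$ be the largest complex subspace of the tangent space to this submanifold. It has two descriptions,
\ie\label{E}
E_\alpha=\{c:\ c^I\partial_I\gamma=0\}=\{c:\ h(c,\overline{t_a\alpha})=0\ \text{ for all }a\}.
\fe
The second says that $E_\alpha$ is the horizontal space of the K\"ahler quotient of $(V,h)$ by $G$. The first implies that $\cO_c$ is a chiral primary. Indeed, with superfield couplings a change of scale shifts the background vector superfield by a multiple of $\gamma(\alpha,\bar\alpha)$ \cite{GKSTW}. At a fixed point, to first order in the source for $\cO_c$, this shift is proportional to $\theta^2c^I\partial_I\gamma$. For $c\in E_\alpha$ it vanishes, so $\cO_c$ keeps its classical dimension 2, which equals its R-charge. Now (\ref{fixed}) gives $g=h$ on $E_\alpha$. Hence $g$ is the K\"ahler quotient metric.

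We can also remove all loop corrections to $\Omega$, by Moser's argument for the equivariant Darboux theorem \cite{GS}. Integrating along rays from the origin gives invariant one-forms $\eta$ and $\eta^{(0)}$, vanishing at $\alpha=0$, with $d\eta=\Omega$ and $d\eta^{(0)}=\Omega^{(0)}$. Set $\Omega_u=(1-u)\Omega^{(0)}+u\Omega$ and solve $\iota_{X_u}\Omega_u=\eta^{(0)}-\eta$ order by order. The flow $\Psi_u$ of $X_u$ commutes with $G$, fixes the origin, and satisfies
\ie
\frac{d}{du}\Psi_u^*\Omega_u=\Psi_u^*\big(\Omega-\Omega^{(0)}+d\iota_{X_u}\Omega_u\big)=0 .
\fe
In the coordinates $\tilde\alpha=\Psi_1^{-1}(\alpha)$ we thus have $\Omega=\Omega^{(0)}$. Then (\ref{equiv}) determines $\mu$ completely. We have shown the following.

\medskip\noindent\textbf{Result I.} \emph{To all orders in $1/k$, the Zamolodchikov metric on the regular part of $\cM$ is the K\"ahler quotient of $h$. There is a $G$-equivariant redefinition $\alpha\to\tilde\alpha$, polynomial at each order but not holomorphic, after which the fixed point equations are}
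\ie\label{exactlocus}
h^{(0)}(t_a\tilde\alpha,\bar{\tilde\alpha})=-\frac{\partial_aF}{4\pi^4},
\fe
\emph{and $\omega$ is the reduction of the flat form $\frac i2h^{(0)}_{I\bar J}\,d\tilde\alpha^I\wedge d\bar{\tilde\alpha}^{\bar J}$.}
\medskip

We now turn to finite coupling. Take the $W=0$ fixed point as the UV theory, with the $\cO_I$ relevant and $Z_{S^3}$ finite and nonzero at $R_0$. The $\alpha^I$ are now dimensionful UV couplings, and (\ref{equiv}) holds at every radius. A family of theories over a closed oriented surface $\Sigma$ is given by a principal $G$-bundle $P\to\Sigma$ and an equivariant map $P\to V$. Here $G$ need not be the full flavor group. Choose a connection ${\cal A}^a$ on $P$, and let $n^a=\frac1{2\pi}\int_\Sigma d{\cal A}^a$ be the Chern numbers of the abelian factors. Only these factors have $\partial_aF\neq0$.

Since $\eta$ is invariant, $d\iota_{v_a}\eta=-\iota_{v_a}\Omega=\frac12d\mu_a$, and so $\iota_{v_a}\eta=\frac12\big(\mu_a-\mu_a(0)\big)$. The one-form $\eta-\frac12\big(\mu_a-\mu_a(0)\big){\cal A}^a$ on $P$ is therefore invariant and horizontal, and descends to $\Sigma$. Stokes' theorem gives
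\ie\label{stokes}
\int_\Sigma\Big[\Omega-\frac12d(\mu_a{\cal A}^a)\Big]=-\pi n^a\mu_a(0)\qquad\text{for every }r .
\fe

At this point we need one dynamical assumption: \emph{each theory in the family flows to an SCFT whose superconformal R-symmetry is $R_0$, uniformly over $\Sigma$.} At large $r$ we can then expand the UV operators in IR operators. Unitarity requires a scalar of R-charge 2 to have dimension at least 2, with equality only for chiral primaries. Thus $\cO_c$ tends to the chiral primary whose F-term is the change of the IR theory under $\alpha\to\alpha+c$. Unitarity also requires R-neutral scalars other than the identity to have dimension at least 1. These may appear in $J_a$ and in contact terms. Their one-point functions vanish at the fixed point, so they contribute $o(1/r)$ to $j_a$ and $K$. Hence (\ref{fixed}) takes the form
\ie
\Omega=r\,\Omega'+\omega+o(1),\qquad \mu_a=r\,\mu_a'+o(1),
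\fe
where $\Omega'$ and $\mu'$ come from $b_0$ and are independent of $r$. The right hand side of (\ref{stokes}) does not depend on $r$. The term linear in $r$ must therefore integrate to zero, and the constant term gives our second result.

\medskip\noindent\textbf{Result II.} \emph{Under the assumption just stated, at any value of the coupling,}
\ie\label{periods}
\int_\Sigma\omega=-\frac{1}{4\pi^3}\,n^a\,\partial_aF .
\fe

For a line in $\mathbb P(V)$, let $G$ be a $U(1)$ under which $W$ has charge one, and let $P$ be the unit sphere in $\mathbb C^2$. Then $n=1$, and (\ref{periods}) is (\ref{main}). The Chern-Simons term played no role in this part of the argument, which applies equally to other ${\cal N}=2$ theories.

\section{Two checks}

Result I disagrees with a conclusion of \cite{CY}, so we examine that computation first. In the planar limit, the fixed point equation and the metric were written there as
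\ie
&N^2\alpha_{imnp}\bar\alpha^{jmnp}+a_1N^4\big(\alpha_{imnk}\bar\alpha^{mnpq}\alpha_{pqrs}\bar\alpha^{rskj}+\alpha_{kmni}\bar\alpha^{mnpq}\alpha_{pqrs}\bar\alpha^{rsjk}\big)+\cdots\ \propto\ \delta_i^j,\\
&g(c,\bar c)\ \propto\ f(k)\,c_{mnpq}\bar c^{mnpq}+a_2N^2\,c_{ijmn}\bar\alpha^{mnpq}\alpha_{pqrs}\bar c^{rsij}+\cdots .
\fe
The metric is the quotient metric if $a_2=4a_1$. The values reported were $a_1=-\frac1{128}$ and $a_2=-\frac1{16}$.

That value of $a_1$ is the ratio of the residues at $d=3$ of two self-energies, which in Appendix C of \cite{CY} are
\ie
-\frac{p^{4d-10}}{4096\pi^2(d-3)}\quad\text{(4 loops)},\qquad\qquad \frac{p^{2d-4}}{32\pi^2(d-3)}\quad\text{(2 loops)}.
\fe
Neither has a subdivergence. The anomalous dimension is determined by the coefficient of $\log p$, which is four times the residue in the first case and twice the residue in the second. The correct ratio is therefore
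\ie
a_1=-\frac1{64},
\fe
and $a_2=4a_1$, as Result I requires. Appendix B obtains both coefficients directly in three dimensions, and extends the agreement to the same index structure for arbitrary quartic couplings.

Our second check tests Result II on a flow that is not perturbative. Take chiral fields $X_1,X_2$ and four $O(N_f)$ vectors $Z_0,\dots,Z_3$, with $W=X_1Q_1+X_2Q_2$ and
\ie
Q_1=\alpha^1(Z_0^2+Z_2^2)+2\alpha^2Z_1\!\cdot\! Z_3,\qquad Q_2=\alpha^1(Z_1^2+Z_3^2)+2\alpha^2Z_0\!\cdot\! Z_2 .
\fe
This is invariant under $Z_j\to Z_{j+1}$, $X_1\leftrightarrow X_2$, and under $Z_j\to i^jZ_j$, $X_2\to-X_2$. So all $Z$'s share one wave function factor and both $X$'s share another, and the ratio $[\alpha^1:\alpha^2]$ labels a $\mathbb{CP}^1$ of fixed points.

A chiral field of R-charge $\Delta$ contributes $-\ell(1-\Delta)$ to $F$, where $\ell'(z)=-\pi z\cot\pi z$ \cite{Jafferis}. Using the $U(1)$ that rotates the $X$'s, (\ref{main}) gives $A=-\ell'(1-\Delta_X)/2\pi^3$. As $N_f\to\infty$ we have $\Delta_Z\to\frac12$ and $\Delta_X\to1$, so the prediction is
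\ie\label{largeNf}
A\to\frac1{2\pi^3}.
\fe

In this limit we can compute the metric directly. The free correlator of the bilinears is $\langle Q_m\bar Q_n\rangle=\delta_{mn}\,b|\alpha|^2/x^2$, with $b=N_f/4\pi^2$. Its Fourier transform, $2\pi^2b|\alpha|^2/p$, is the induced coefficient of $\int d^4\theta\,\bar XX$. The propagator of $X$ is then $1/(2\pi^2b|\alpha|^2p)$, which is $1/(4\pi^4b|\alpha|^2x^2)$ in position space. If $c$ is orthogonal to $\alpha$, the bilinears in $\cO_c$ do not mix with the $X$'s, and the two-point function of $\cO_c$ factorizes:
\ie
g(c,\bar c)=2\cdot\frac{1}{4\pi^4b|\alpha|^2}\cdot b|c|^2=\frac1{2\pi^4}\frac{|c|^2}{|\alpha|^2}.
\fe
The Fubini-Study metric $|c|^2/|\alpha|^2$ has area $\pi$, so this agrees with (\ref{largeNf}).

\section{The volume of $\cM$}

We return to the adjoint theory (\ref{W}). With trial R-charge $\Delta$ for the $\Phi_i$, its partition function is \cite{KWY,Jafferis,HHL}
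\ie
Z(\Delta)\propto\int d^{N-1}x\;e^{i\pi k\sum_ix_i^2}\prod_{i<j}\sinh^2(\pi x_{ij})\prod_{\rho\in{\rm adj}}e^{M\ell(1-\Delta+i\rho(x))}.
\fe
At $\Delta=\frac12$ the integrand reduces to (\ref{weight}). We also have $\ell'(\frac12+ix)+\ell'(\frac12-ix)=-2\pi x\tanh\pi x$, so that
\ie
\partial_\Delta F=-2\pi M\,{\rm Re}\,\Big\langle\sum_{i<j}x_{ij}\tanh\pi x_{ij}\Big\rangle .
\fe
Since $R_W=4\Delta$, this turns (\ref{main}) into (\ref{mainadj}). The expansion in Appendix C gives
\ie\label{Aweak}
A&=\frac{M(M+1)(N^2-1)\lambda^2}{32\pi}+O(k^{-4})&&\text{(finite $N$)},\\
A&=\frac{M(M+1)N^2\lambda^2}{32\pi}\Big[1-\frac{\pi^2}{4}(M^2+7M+8)\lambda^2+O(\lambda^4)\Big]&\quad&\text{(planar)}.
\fe
The leading term also follows from (\ref{twoloop}) and the known two-loop value $\gamma|_{\alpha=0}=-(M+1)\lambda^2$ \cite{GY,Amariti}.

The trace part of (\ref{exactlocus}) is $h^{(0)}(\tilde\alpha,\bar{\tilde\alpha})=A/\pi$, and the traceless part sets the $SU(M)$ moment map to zero. As a symplectic space, $\cM$ is therefore the quotient by $SU(M)$ of $\mathbb P(V)$, equipped with the Fubini-Study form in which lines have area $A$. All dependence on $k$ sits in this one number.

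For $M\ge2$ the regular points are dense in $\cM$. The quotient is the projective variety defined by the ring of $SL(M,\mathbb C)$ invariants, and its volume is given by the leading term of the Hilbert polynomial \cite{GIT,Sjamaar}. Let $D=\dim_{\mathbb C}\cM$, and let $\nu(d)$ be the number of linearly independent invariant polynomials of degree $d$ on $V$. Then, to all orders,
\ie\label{vol}
{\rm Vol}(\cM)=A^D\lim_{d\to\infty}\frac{\nu(d)}{d^D},
\fe
where $d$ runs over sufficiently divisible integers. If double trace couplings are included in $V$, only $D$ and $\nu$ change.

For $M=2$, $V$ is the sum of a singlet and the binary quartics. The invariants are freely generated in degrees 1, 2 and 3, so $\nu(d)\sim d^2/12$ and
\ie\label{vol2}
\cM=\mathbb P(1,2,3),\qquad {\rm Vol}(\cM)=\frac{A^2}{12}.
\fe
We can also see this from the superpotentials
\ie
W=h_1\Tr(\Phi_1^4+\Phi_2^4)+h_2\Tr(\Phi_1^2\Phi_2^2)+h_3\Tr(\Phi_1\Phi_2\Phi_1\Phi_2),
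\fe
which are invariant under $\Phi_1\to-\Phi_1$ and $\Phi_1\leftrightarrow\Phi_2$. They form a $\mathbb{CP}^2$ that covers $\cM$ six times and contains the ${\cal N}=3$ point. Result II fixes the K\"ahler class of this $\mathbb{CP}^2$, and hence its volume $A^2/2$. So under the assumption of Result II, (\ref{vol2}) holds at finite $\lambda$.

In particular we can go to strong 't Hooft coupling, where the ${\cal N}=3$ point has a proposed massive IIA dual \cite{PR}. The large $N$ saddle point, described in Appendix C, gives
\ie\label{Astrong}
A\simeq\frac{9\sqrt3}{560\pi^2}\,N^2\,(3\lambda)^{1/3}\qquad(M=2,\ \lambda\gg1).
\fe
Since $F\propto N^2\lambda^{-1/3}$ in this limit, the area in four-dimensional Planck units grows like $\lambda^{2/3}$.

Result II also applies to the Wess-Zumino model $W=h_1X_1X_2X_3+\frac16h_2(X_1^3+X_2^3+X_3^3)$ \cite{Strassler,Baggio}, which has no weakly coupled fixed point in three dimensions. Here $R_W=3\Delta$, and $\partial_\Delta F=3\ell'(\frac13)=-\pi/\sqrt3$ at $\Delta=\frac23$. Assuming no accidental symmetries, as in \cite{Baggio}, the sphere parameterized by $h_2/h_1$ has the exact area
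\ie
A=\frac{1}{12\sqrt3\,\pi^2}.
\fe
This is the area before dividing by the discrete duality group.

Finally we compare with \cite{NP}. That paper concludes that the flux of $\omega$ through a compact 2-cycle avoiding the singularities of $\cM$ is an integer times $C_T$ times a theory independent constant. Take $M=3$. Among plane quartics, those that are not stable or that have extra automorphisms form a set of complex codimension at least two. Projecting $V$ onto its totally symmetric part, we see that a generic line in $\mathbb P(V)$ maps into the smooth part of $\cM$. Fix such a line, fix $N$, and let $k\to\infty$. Then $C_T$ tends to its free field value, while the flux (\ref{Aweak}) is positive and tends to zero. The quantization rule therefore cannot hold. The leading order is enough to see this, and (\ref{periods}) shows what replaces it: the periods are Chern numbers multiplied by $-\partial_aF/4\pi^3$.\footnote{We have not reexamined the local computation in \cite{NP} of the curvature of the supercharge bundle. A possible reconciliation is that correlators determine the connection on operators only up to a one-form times the R-charge. The locally computed two-form then need not be the curvature of a global connection.}

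\section{Discussion}

Although the $S^3$ free energy is constant on a three-dimensional conformal manifold, its gradient along the broken flavor symmetries gives the K\"ahler class. For CSM theories this determines the symplectic structure of the regular part of $\cM$, and hence the volume, to all orders in $1/k$. It also provides a constraint on the metric at finite 't Hooft coupling, of the kind asked for in \cite{CY}. The finite coupling statement depends on the assumption in Result II, which we have not proved for the strongly coupled examples.

The metric itself is not determined pointwise, because the redefinition $\alpha\to\tilde\alpha$ is not holomorphic. It is, however, reduced to a single one-point function. Let $\mu$ be the moment map of the $U(1)$ under which $W$ has charge one. By (\ref{equiv}), a K\"ahler potential for $h$ is
\ie
{\cal K}(\alpha,\bar\alpha)=2\int_0^1\frac{du}{u}\,\big[\mu(u\alpha)-\mu(0)\big].
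\fe
This may be a practical route to higher orders. It would also be interesting to reproduce (\ref{Astrong}) in massive IIA string theory, and to find the analog of (\ref{periods}) for four-dimensional ${\cal N}=1$ theories.

\appendix

\section{Ward identities on the sphere}

We use the conventions and the transformation laws (3.3) and (3.13) of \cite{HHL}, writing $\chi,\bar\chi$ for the gauginos. Spinors anticommute and scalar bilinears are symmetric. The supersymmetry parameters $\epsilon,\bar\epsilon$ are constant in the left-invariant frame.

The couplings belong to chiral multiplets $(\alpha^I,\psi^I,f^I)$ of R-charge zero, on which $G$ acts with generators $-t_a$. The background vector multiplet is $(A_\mu^a,\sigma^a,\chi^a,\bar\chi^a,D^a)$. The Euclidean Lagrangian contains the source terms $if^I\cO_I+i\bar f^{\bar J}\overline\cO_{\bar J}+iD^aJ_a$. For sources that are constant in the left-invariant frame, let ${\cal W}=-\log Z/(2\pi^2r^3)$. The precise meaning of (\ref{jK}) is
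\ie
\frac{\partial{\cal W}}{\partial D^a}=ij_a,\qquad \frac{\partial^2{\cal W}}{\partial f^I\partial\bar f^{\bar J}}=K_{I\bar J},
\fe
with all sources other than $\alpha,\bar\alpha$ set to zero.

Consider constant sources with $A_\mu=\sigma=\chi=\bar\psi=0$. The $\bar\epsilon$ supersymmetries preserve these conditions. They leave $\bar\alpha$, $f$ and $D$ fixed, and act on the other sources by
\ie\label{slice}
\delta\alpha^I=\bar\epsilon\psi^I,\qquad\delta\psi^I=\bar\epsilon f^I,\qquad\delta\bar\chi^a=D^a\bar\epsilon,\qquad\delta\bar f^{\bar J}=-i\,\overline{(t_a\alpha)^J}\;\bar\epsilon\bar\chi^a .
\fe
The radius does not appear, because $\alpha$ has R-charge zero.

Assign degrees $\frac12,1,1,\frac32,2$ to $\psi,f,\bar f,\bar\chi,D$. Then (\ref{slice}) raises the degree by $\frac12$, so each homogeneous part of the Taylor expansion of ${\cal W}$ is separately invariant. The R-charges of these sources are $-1,-2,2,1,0$. R-symmetry and rotation invariance restrict the terms of degree at most two to
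\ie
{\cal W}={\cal W}_0+ij_aD^a+K_{I\bar J}f^I\bar f^{\bar J}+B_{Ia}\,\bar\chi^a\psi^I+\frac12C_{IL\bar J}\,\psi^I\psi^L\bar f^{\bar J}+\cdots .
\fe
All coefficients are functions of $\alpha$ and $\bar\alpha$, and $C_{IL\bar J}$ is symmetric in $I,L$. In $\delta{\cal W}=0$, the coefficients of the following independent monomials must vanish:
\ie
\bar\epsilon\psi^I&:&\quad&\partial_I{\cal W}_0=0,\\
D^a\,\bar\epsilon\psi^I&:&&i\partial_Ij_a+B_{Ia}=0,\\
f^I\,\bar\epsilon\bar\chi^a&:&&B_{Ia}-iK_{I\bar J}\overline{(t_a\alpha)^J}=0,\\
f^I\bar f^{\bar J}\,\bar\epsilon\psi^L&:&&\partial_LK_{I\bar J}+C_{IL\bar J}=0 .
\fe
Eliminating $B$ and using the symmetry of $C$ gives the left column of (\ref{ward}).

For the right column, set $A_\mu=\sigma=\bar\chi=\psi=0$ and use the $\epsilon$ supersymmetries,
\ie
\delta\bar\alpha^{\bar J}=\epsilon\bar\psi^{\bar J},\qquad\delta\bar\psi^{\bar J}=\epsilon\bar f^{\bar J},\qquad\delta\chi^a=-D^a\epsilon,\qquad\delta f^I=i(t_a\alpha)^I\,\epsilon\chi^a .
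\fe
The coefficient of $\bar\psi^{\bar J}\chi^a$ in ${\cal W}$ must now equal both $i\partial_{\bar J}j_a$ and $-iK_{I\bar J}(t_a\alpha)^I$. The symmetry of $\partial_{\bar L}K_{I\bar J}$ follows as before, and so does $\partial_{\bar J}{\cal W}_0=0$. In particular $Z$ is independent of $\alpha$ and $\bar\alpha$, so it has no zeros on $V$.

It remains to evaluate $j_a$ at $\alpha=0$. By $G$ invariance only abelian generators matter. For constant $\chi$ we have $\delta\sigma=\frac12\bar\epsilon\chi$ and $\delta D=\frac1{2r}\bar\epsilon\chi$. The part of ${\cal W}$ linear in $\sigma$ and $D$ is therefore the Fayet-Iliopoulos combination $ij_a(0)(D^a-\sigma^a/r)$. On the supersymmetric locus $D=-\sigma/r$, the partition function depends on $\sigma$ only through $R_0-ir\sigma^aT_a$ \cite{Jafferis,HHL}. Setting $\sigma^a=is^a/r$, we find to first order in $s$
\ie
\delta(-\log Z)=2\pi^2r^3\cdot ij_a(0)\cdot\Big(-\frac{2is^a}{r^2}\Big)=4\pi^2r\,j_a(0)\,s^a .
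\fe
The real part is the relation $4\pi^2r\,{\rm Re}\,j_a(0)=\partial_aF$.

\section{The chain of three bubbles}

Write $W=\frac1{4!}Y_{abcd}\Phi^a\Phi^b\Phi^c\Phi^d$, where the indices run over all chiral fields, and use the same normalization for $\cO_c$. The terms compared in section 3 have the index structure
\ie
\Theta(c,\bar c)=c_{abcd}\bar Y^{cdef}Y_{efgh}\bar c^{ghab}.
\fe
The other terms of this order contain gauge generators or a contraction of three indices between two tensors. We denote them by dots.

The structure $\Theta$ arises when a pair of scalar lines is replaced by a chain of three bubbles, made of scalars, fermions and scalars. A scalar bubble is $1/(4\pi|x|)^2$, or $1/8p$ in momentum space. The middle bubble is the two-point function of the F-component of the same bilinear, which by supersymmetry is $-p^2$ times the scalar bubble. The chain is thus
\ie\label{chain}
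\frac1{8p}\cdot\Big(-\frac{p^2}{8p}\Big)\cdot\frac1{8p}=-\frac1{64}\cdot\frac1{8p}.
\fe
It is finite, and is a constant multiple of the bubble it replaces. Only the symmetry factors remain to be counted.

In $\langle\cO_c\overline\cO_c\rangle$ the free graph has symmetry factor $\frac1{24}$. The corrected graph has four double lines and symmetry factor $\frac1{16}$. So
\ie\label{gNLO}
g(c,\bar c)=\frac{1}{24(4\pi)^4}\Big[c\cdot\bar c-\frac3{128}\Theta(c,\bar c)+\cdots\Big].
\fe

The self-energy of the auxiliary field of $\Phi^a$ is the two-point function of $\partial W/\partial\phi^a$. At two loops it is $\frac16Y_{acde}\bar Y^{bcde}/(4\pi|x|)^3$. Its integral over $x$ is $Y_{acde}\bar Y^{bcde}\log\Lambda/96\pi^2$, and $\gamma$ is half the coefficient of the logarithm. The corrected graph has three double lines and symmetry factor $\frac18$. By (\ref{chain}) it has the same dependence on $x$. So
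\ie\label{gammaNLO}
\gamma_a{}^b=\frac1{192\pi^2}\Big[Y_{acde}\bar Y^{bcde}-\frac3{256}Y_{acde}\bar Y^{defg}Y_{fghi}\bar Y^{hicb}+\cdots\Big].
\fe
The leading terms of (\ref{gNLO}) and (\ref{gammaNLO}) give (\ref{twoloop}).\footnote{The second term of (\ref{gammaNLO}) has coefficient $-\frac{\pi^2}4(8\pi)^{-4}$. Its magnitude agrees with \cite{GJPS}. Its sign, which follows from (\ref{chain}), agrees with \cite{CY} and is opposite to that printed in eq.~(4.3) of \cite{GJPS}.} At the next order, (\ref{gNLO}) is the metric and (\ref{gammaNLO}) is proportional to the moment map of the single K\"ahler potential
\ie
{\cal K}=\frac1{24(4\pi)^4}\Big[Y\cdot\bar Y-\frac3{512}\Theta(Y,\bar Y)+\cdots\Big].
\fe

In the planar limit the chain must replace two adjacent lines, and it carries an extra factor of $N^2$. There are four adjacent pairs in $\langle\cO_c\overline\cO_c\rangle$, which gives $a_2=-\frac1{16}$. There are two in the self-energy, and they give the two terms with coefficient $a_1=-\frac1{64}$.

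\section{The matrix model at weak and strong coupling}

Let $u=\pi x$ and $S_n=\sum_{i<j}u_{ij}^n$. The weight (\ref{weight}) is that of a traceless Gaussian Hermitian matrix with propagator $\kappa=i\pi/2k$, multiplied by $\exp(e_2S_2+e_4S_4+e_6S_6+\cdots)$, where
\ie
e_2=\frac13-\frac M2,\qquad e_4=\frac M{12}-\frac1{90},\qquad e_6=\frac2{2835}-\frac M{45}.
\fe
We need
\ie
A=\frac M{8\pi^3}\,{\rm Re}\,{\cal X},\qquad {\cal X}=\Big\langle S_2-\frac13S_4+\frac2{15}S_6-\frac{17}{315}S_8+\cdots\Big\rangle .
\fe
Only even powers of $\kappa$ contribute to the real part.

We have $S_2=N\Tr u^2$ and $S_4=N\Tr u^4+3(\Tr u^2)^2$. In the Gaussian model the variance of $S_2$ is $2N^2(N^2-1)\kappa^2$, and $\langle S_4\rangle=5N^2(N^2-1)\kappa^2$. The $\kappa^2$ term of ${\cal X}$ is then $-(M+1)N^2(N^2-1)\kappa^2$. This gives the first line of (\ref{Aweak}).

For the planar limit put $y=N\kappa=i\pi\lambda/2$. The term $e_2S_2$ simply replaces $y$ by $\hat y=y/(1-2e_2y)$. The semicircle law gives
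\ie
\frac{1}{N^2}\big(\langle S_2\rangle,\langle S_4\rangle,\langle S_6\rangle,\langle S_8\rangle\big)=\big(\hat y,\ 5\hat y^2,\ 35\hat y^3,\ 294\hat y^4\big).
\fe
A connected insertion of $S_2$ acts as $2\hat y^2\partial_{\hat y}$. The connected correlators of $\Tr u^4$ with itself, of $\Tr u^4$ with $\Tr u^2$, and of $\Tr u^2$ with itself are $36\hat y^4$, $8\hat y^3$ and $2\hat y^2$. Hence the variance of $S_4$ is $204N^2\hat y^4$. Collecting terms,
\ie
\frac{\cal X}{N^2}&=\hat y-\frac53\hat y^2+\Big(20e_4+\frac{14}3\Big)\hat y^3+\Big(210e_6-68e_4-\frac{238}{15}\Big)\hat y^4+\cdots\\
&=y-(M+1)y^2+(M+1)\Big(M+\frac83\Big)y^3-(M+1)(M^2+7M+8)y^4+\cdots .
\fe
The real part gives the second line of (\ref{Aweak}).

For $M=2$ the interaction $\tanh^2\pi x_{ij}$ has short range, and the large $\lambda$ saddle point is found as in \cite{JKPS}. Using $\int_{-\infty}^\infty dx\log\tanh^2\pi x=-\pi/2$, the action for a unit normalized density $\rho(x)$ on a complex contour is
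\ie
-i\pi kN\int dx\,\rho\,x^2+\frac{\pi N^2}4\int dx\,\rho^2 .
\fe
It is extremized by
\ie
\rho(x)=\frac{3(x_*^2-x^2)}{4x_*^3},\qquad x_*=\frac12e^{i\pi/6}(3\lambda)^{1/3},
\fe
supported on the segment from $-x_*$ to $x_*$. The real part of the action is $\frac{\pi}{40}3^{13/6}k^{1/3}N^{5/3}$, the known free energy of the ${\cal N}=3$ theory \cite{PR}. On this segment $\tanh\pi x_{ij}\to\pm1$. The mean distance between two points drawn from the density $\frac34(1-s^2)$ on $[-1,1]$ is $\frac{18}{35}$. Therefore
\ie
A\simeq\frac{1}{4\pi^2}\cdot\frac{N^2}2\cdot\frac{18}{35}\,{\rm Re}\,x_*,
\fe
which is (\ref{Astrong}).

\begin{thebibliography}{99}
\bibitem{GY} D.~Gaiotto and X.~Yin, ``Notes on superconformal Chern-Simons-matter theories,'' arXiv:0704.3740.
\bibitem{CY} C.-M.~Chang and X.~Yin, ``Families of conformal fixed points of ${\cal N}=2$ Chern-Simons-matter theories,'' arXiv:1002.0568.
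\bibitem{Kol} B.~Kol, ``On conformal deformations,'' hep-th/0205141.
\bibitem{GKSTW} D.~Green, Z.~Komargodski, N.~Seiberg, Y.~Tachikawa and B.~Wecht, ``Exactly marginal deformations and global symmetries,'' arXiv:1005.3546.
\bibitem{BP} M.~S.~Bianchi and S.~Penati, ``The conformal manifold of Chern-Simons matter theories,'' arXiv:1009.6223.
\bibitem{NP} V.~Niarchos and K.~Papadodimas, ``On the K\"ahler-Hodge structure of superconformal manifolds,'' arXiv:2112.11425.
\bibitem{Baggio} M.~Baggio, N.~Bobev, S.~M.~Chester, E.~Lauria and S.~S.~Pufu, ``Decoding a three-dimensional conformal manifold,'' arXiv:1712.02698.
\bibitem{GGK} E.~Gerchkovitz, J.~Gomis and Z.~Komargodski, ``Sphere partition functions and the Zamolodchikov metric,'' arXiv:1405.7271.
\bibitem{Asnin} V.~Asnin, ``On metric geometry of conformal moduli spaces of four-dimensional superconformal theories,'' arXiv:0912.2529.
\bibitem{CDFKS} C.~Closset, T.~T.~Dumitrescu, G.~Festuccia, Z.~Komargodski and N.~Seiberg, ``Contact terms, unitarity, and F-maximization in three-dimensional superconformal theories,'' arXiv:1205.4142.
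\bibitem{Kutasov} D.~Kutasov, ``New results on the `a-theorem' in four dimensional supersymmetric field theory,'' hep-th/0312098.
\bibitem{AS} A.~Amariti and M.~Siani, ``F-maximization along the RG flows: a proposal,'' arXiv:1105.3979.
\bibitem{DH} J.~J.~Duistermaat and G.~J.~Heckman, ``On the variation in the cohomology of the symplectic form of the reduced phase space,'' Invent.\ Math.\ {\bf 69} (1982) 259.
\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Symplectic Techniques in Physics}, Cambridge University Press, 1984.
\bibitem{Jafferis} D.~L.~Jafferis, ``The exact superconformal R-symmetry extremizes $Z$,'' arXiv:1012.3210.
\bibitem{HHL} N.~Hama, K.~Hosomichi and S.~Lee, ``Notes on SUSY gauge theories on three-sphere,'' arXiv:1012.3512.
\bibitem{KWY} A.~Kapustin, B.~Willett and I.~Yaakov, ``Exact results for Wilson loops in superconformal Chern-Simons theories with matter,'' arXiv:0909.4559.
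\bibitem{Amariti} A.~Amariti, ``On the exact R charge for ${\cal N}=2$ CS theories,'' arXiv:1103.1618.
\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.
\bibitem{Sjamaar} R.~Sjamaar, ``Holomorphic slices, symplectic reduction and multiplicities of representations,'' Ann.\ Math.\ {\bf 141} (1995) 87.
\bibitem{PR} Y.~Pang and J.~Rong, ``Evidence for the holographic dual of ${\cal N}=3$ solution in massive type IIA,'' arXiv:1511.08223.
\bibitem{Strassler} M.~J.~Strassler, ``On renormalization group flows and exactly marginal operators in three dimensions,'' hep-th/9810223.
\bibitem{GJPS} J.~A.~Gracey, I.~Jack, C.~Poole and Y.~Schr\"oder, ``The $a$-function for ${\cal N}=2$ supersymmetric gauge theories in three dimensions,'' arXiv:1609.06458.
\bibitem{JKPS} D.~L.~Jafferis, I.~R.~Klebanov, S.~S.~Pufu and B.~R.~Safdi, ``Towards the F-theorem: ${\cal N}=2$ field theories on the three-sphere,'' arXiv:1103.1181.
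\end{thebibliography}

\end{document}
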